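\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pj}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Ol}{\mathcal O}
\newcommand{\Fol}{\mathsf{Fol}_3(\mathbb P^n)}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\LPB}{\mathsf{LPB}}
\newcommand{\TM}{\mathsf{TM}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Foliations of degree three]{Foliations of degree three on projective spaces
via tangency involutions and sums of weights}
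\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs, free of computer calculations, of three theorems of da Costa,
Lizarbe, and Pereira on codimension one foliations of degree three on $\Pj^n$, $n\ge3$:
the structure theorem, the existence of exactly $18$ irreducible components whose general
member has no rational first integral, and the existence of at least $6$ further components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the irreducible components of $\Fol$, the space of codimension one
foliations of degree three on $\Pj^n$, $n\ge 3$. The three theorems below are due to
da Costa, Lizarbe, and Pereira \cite{CLP}. Our contribution is a simpler way to prove them.

\subsection{Foliations of small degree}
The corresponding space has two irreducible components in degree one, by Jouanolou \cite{J},
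and six in degree two, by Cerveau and Lins Neto \cite{CL96}. The latter authors also proved
that a foliation of degree three is transversely affine or comes from a surface \cite{CL13}.

\subsection{The structure theorem}
A finer description was obtained on $\Pj^3$ by Loray, Pereira, and Touzet \cite{LPT20},
and in every dimension in \cite{CLP}.

\begin{THM}\label{A}
For $n\ge3$, every $\F\in\Fol$ has at least one of the following properties.
\begin{enumerate}
\item Some closed rational $1$-form with no divisorial zeros defines $\F$.
\item $\F$ contains an algebraically integrable foliation of codimension two and degree one.
\item $\F$ is the pull-back of a degree three foliation on $\Pj^2$ by a linear projection.
\item $\F$ has a rational first integral.
\end{enumerate}
\end{THM}

The proof in \cite{CLP} rests on the main results of \cite{LPT20}, which in turn rest on the
theory of transversely affine and transversely projective foliations. We replace all of this
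with one observation. Near a simple tangency with a line, the leaves of $\F$ define an involution
of the line, whose Taylor coefficients are algebraic functions of the line. An infinitesimal
motion of the line that fixes these involutions either keeps every point in its leaf or
produces an integrating factor.

\subsection{Counting the components}
The central result of \cite{CLP} is the following count. The components are listed in
Theorem~\ref{T:precise}.

\begin{THM}\label{B}
For $n\ge 3$, exactly $18$ irreducible components of $\Fol$ have a very general member
without rational first integral.
\end{THM}

Thirteen of them come from actions of $\C^*$ on $\Pj^3$. In \cite{CLP} they are found by
running through the planes spanned by lattice points of a simplex. This leaves $34$ cases,
which are examined with the help of Maple. We shift the four weights of the action by a suitable
constant. The monomials that can occur then correspond, essentially, to relations
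$w_i=w_j+w_k$, and the enumeration takes about a page.

\begin{THM}\label{C}
For $n\ge3$, the space $\Fol$ has at least $24$ irreducible components.
\end{THM}

For this we separate components by the eigenvalues of plane sections, instead of computing
Zariski tangent spaces. We do not recover the supplementary information that \cite{CLP}
extracts from those computations, such as generic reducedness, and we do not describe the
components counted only in Theorem~\ref{C}.

\subsection{Relation to earlier arguments}
Moving lines along the leaves and reading the result from the splitting type of $T_\F$ is the
method of \cite{LPT20}. Tangency involutions are classical invariants of dicritical
singularities, studied by Klughertz and by Ortiz-Bobadilla, Rosales-Gonz\'alez, and Voronin;
see \cite{CG}. The saturation argument in Proposition~\ref{P:sub} is of the kind introduced by
Campana \cite{Ca}. Describing a foliation by a linear and a quasi-homogeneous vector field
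goes back at least to \cite{CCGL}. From \cite{CLP} we keep the general plan for
Theorem~\ref{B}, the use of integrating factors and of irrational eigenvalue ratios, the
deformation of a nilpotent field to a semisimple one, and the examples behind
Theorem~\ref{C}. The lemmas of Section~\ref{S:forms} and Lemma~\ref{L:degone} are essentially
known \cite{CL96,LPT13,CLP}, and we include their proofs. No result of \cite{CLP} or \cite{LPT20}
is assumed.

\subsection{Organization of the paper}
Section~\ref{S:forms} fixes notation. Section~\ref{S:lines} studies tangencies with lines.
Sections~\ref{S:mult} and~\ref{S:add} treat multiplicative and additive actions on $\Pj^3$.
The three theorems are proved in Section~\ref{S:proofs}.

\section{First integrals and integrating factors}\label{S:forms}

\subsection{Forms defining foliations}
Let $R$ be the radial vector field on $\C^{n+1}$. A \emph{form of degree $d$} is a non-zero
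polynomial $1$-form $\omega$ with homogeneous coefficients of degree $d+1$, such that
$i_R\omega=0$ and $\omega\wedge d\omega=0$. It is \emph{saturated} if it has no divisorial
zeros. Thus $\Fol$ is the variety of saturated forms of degree three, up to scalars.

A \emph{first integral} of $\omega$ is a non-constant rational function $\Phi$ on $\Pj^n$ with
$d\Phi\wedge\omega=0$. An \emph{integrating factor} is a non-zero homogeneous polynomial $P$ of
degree $d+2$ such that $\omega/P$ is closed, that is,
\begin{equation}\label{E:pif}
P\,d\omega=dP\wedge\omega .
\end{equation}
We call $\omega$ \emph{exotic} if it has neither. The quotient of two non-proportional
integrating factors is a first integral. If $h$ is a polynomial and $h\omega$ is exotic, so is
$\omega$. The pull-back of an exotic form by a linear projection is exotic, as one sees by
restricting to a general linear section of the projection.

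\begin{lemma}\label{L:closed}
Having an integrating factor is a closed condition. In an irreducible variety of forms, either
every member has a first integral or the very general member has none.
\end{lemma}
\begin{proof}
Equation \eqref{E:pif} is a closed condition on $(\omega,[P])$. For each $k$, the equation
$\omega\wedge(F\,dG-G\,dF)=0$ is a closed condition on $\omega$ and a pencil
$\langle F,G\rangle$ of degree $k$. Both $[P]$ and the pencil vary in projective varieties.
\end{proof}

We will use three classical facts.
\begin{itemize}
\item[(F1)] A form with infinitely many invariant irreducible hypersurfaces in $\Pj^n$ has a
first integral (Darboux--Jouanolou \cite{J}).
\item[(F2)] If a germ of vector field at a zero in $\C^2$ has invertible linear part and a
non-constant meromorphic first integral, the ratio of its eigenvalues is rational.
\item[(F3)] If $P=\prod f_i^{r_i+1}$ is the prime factorization of an integrating factor of
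$\omega$, and $h=\prod f_i^{r_i}$, then $\omega/P=\sum\lambda_i\,df_i/f_i+d(g/h)$ with
$\lambda_i\in\C$ and $g$ homogeneous of degree $\deg h$ \cite{CM}.
\end{itemize}

\subsection{Logarithmic forms and linear pull-backs}
The subset of $\Fol$ \emph{generated} by a family of forms consists of the saturated members of
its Zariski closure. Let $\LPB$ be generated by the linear pull-backs of forms on $\C^3$.
For a partition $5=d_1+\dots+d_k$ with $k\ge2$, let $\Log(d_1,\dots,d_k)$ be generated by
\[
f_1\cdots f_k\sum\lambda_i\frac{df_i}{f_i},\qquad \deg f_i=d_i,\quad \sum\lambda_id_i=0 .
\]

\begin{lemma}\label{L:log}
A member of $\Fol$ has an integrating factor if and only if it lies in some
$\Log(d_1,\dots,d_k)$.
\end{lemma}
\begin{proof}
Members of these sets have integrating factors by Lemma~\ref{L:closed}. Conversely, use (F3).
If $h$ is constant, we are done. Otherwise $\omega$ is the limit, as $\varepsilon\to0$, of the forms
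\[
(h+\varepsilon g)\Bigl(\prod f_i\Bigr)\Bigl(\sum\lambda_i\frac{df_i}{f_i}
+\frac1\varepsilon\, d\log\frac{h+\varepsilon g}{h}\Bigr),
\]
which have the required shape.
\end{proof}

\subsection{Infinitesimal automorphisms}
Suppose that $\omega$ is saturated and that $\xi$ is a polynomial vector field with
$i_\xi\omega=0$. Contracting $\omega\wedge d\omega=0$ with $\xi$ shows that $L_\xi\omega$ is a
polynomial multiple of $\omega$. So $L_\xi\omega=0$ if $\xi$ is constant. If $\xi$ is linear, it
belongs to
\[
\aut(\omega)=\{\xi \text{ linear} : L_\xi\omega\in\C\omega\}.
\]
A linear field $v$ on $\C^4$ is \emph{admissible} if its eigenspaces have dimension at most two.
Equivalently, $R\wedge v$ vanishes only in codimension at least two. We write $\vol$ for the
standard volume form of $\C^4$.

\begin{lemma}\label{L:aut}
Let $\omega$ be a saturated form of degree three on $\C^4$ without integrating factor, and let
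$v$ be admissible with $i_v\omega=0$. Then $\aut(\omega)=\C R\oplus\C v$, and the linear fields
$\xi$ with $L_\xi\omega=(\tr\xi)\,\omega$ form a line in it.
\end{lemma}
\begin{proof}
Let $\xi\in\aut(\omega)$. Contracting $\omega\wedge d\omega=0$ with $\xi$ shows that
$P=i_\xi\omega$ solves \eqref{E:pif}, so $i_\xi\omega=0$. Then $i_Ri_vi_\xi\vol$ is a polynomial
multiple of $\omega$ with cubic coefficients, hence zero. As $v$ is admissible, $\xi=aR+bv$ with
$a,b$ polynomials, necessarily constant. The last claim holds because $L_R\omega=5\omega$
while $\tr R=4$.
\end{proof}

\section{Tangencies with lines}\label{S:lines}

Let $\omega$ be a saturated form of degree $d$ on $V=\C^{n+1}$, defining a foliation $\F$.
A pair $\gamma=(p,q)$ of independent vectors parameterizes a line $\ell$ by $t\mapsto[p+tq]$.
We let $\gamma$ vary in a dense Zariski open set $M\subset V\times V$, which we shrink finitely
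many times.

We may assume that $\ell$ avoids the singular set of $\F$, and that its $d$ tangencies with
$\F$ are the roots $\tau_1,\dots,\tau_d$ of the polynomial $t\mapsto\omega_{p+tq}(q)$. We may
also assume that these roots are simple. Indeed, the equation $\omega_{p+tq}(q)=0$ is linear in
$q$ when $p+tq$ and $t$ are fixed. So it defines a smooth subscheme of $M\times\C$, and generic
smoothness applies to its projection to $M$.

\subsection{The involutions}
To a tangent vector $\xi=(p',q')\in T_\gamma M$ we attach
\[
P_\xi(s,t)=\omega_{sp+tq}(sp'+tq')\in H^0(\ell,\Ol_\ell(d+2)).
\]
It vanishes exactly when $\xi$ moves every point of $\ell$ along $\F$.

\begin{prop}\label{P:inv}
Suppose that $\omega$ has no integrating factor. After shrinking $M$, there is a smooth surjective
morphism $\pi:M\to B$ with irreducible fibers such that $\ker d\pi=\{\xi: P_\xi=0\}$.
\end{prop}
\begin{proof}
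Near a point of $\ell$ write $\omega=g\,dh$, where $h$ is a local submersion defining $\F$ and $g$
is a nowhere vanishing local section of $\Ol(d+2)$. Put $H(\gamma,t)=h([p+tq])$, so that
$P_\xi(1,t)=g(p+tq)\cdot\xi H$. At a tangency $\tau$, the function $t\mapsto H(\gamma,t)$ has a
non-degenerate critical point. It is therefore invariant under a unique germ of involution
\[
\sigma(\tau+s)=\tau-s+c_2s^2+c_3s^3+\cdots,
\]
which does not depend on $h$ and varies holomorphically with $\gamma$.

Each $c_k$ is given by a rational function of $(p,q,\tau)$. To see this, fix $a\in V$ with
$\omega(a)\ne0$ at the $d$ tangency points, shrinking $M$ if needed. Restrict $h$ to the plane
$(s,r)\mapsto p+(\tau+s)q+ra$ and normalize it by $h(0,r)=r$. The equation
$\omega(a)\,\p_sh=\omega(q)\,\p_rh$ determines the Taylor coefficients of $h$ recursively, as
rational functions of $(p,q,\tau)$. Those of $\sigma$ are rational in those of $h(s,0)$.

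Hence the elementary symmetric functions of the $\tau_i$, and those of the $c_k(p,q,\tau_i)$ for
each $k$, belong to $\C(M)$. The algebraic closure in $\C(M)$ of the field they generate is the
function field of a variety $B$. After shrinking, we get a smooth surjective morphism
$\pi:M\to B$ with irreducible fibers. We also arrange that $\xi\mapsto P_\xi$ has constant rank.

Let $\xi$ be a local holomorphic vector field on $M$. It is tangent to the fibers of $\pi$ if and
only if it kills all the $\tau_i$ and $c_k(p,q,\tau_i)$, that is, $\xi\sigma=0$ for each of the $d$
involutions. Differentiating $H(\gamma,\sigma(\gamma,t))=H(\gamma,t)$ gives
\[
(\xi H)(\gamma,t)-(\xi H)(\gamma,\sigma)=\p_tH(\gamma,\sigma)\cdot\xi\sigma .
\]
So $d\pi(\xi)=0$ if and only if $P_\xi/g$ is $\sigma$-invariant near each tangency. In particular
$P_\xi=0$ implies $d\pi(\xi)=0$.

Conversely, assume $d\pi(\xi)=0$ and fix $\gamma$. Near every point of $\ell$ we have
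$P_\xi=g\,\varphi(h)|_\ell$ for a unique holomorphic germ $\varphi$. At a transverse point this
holds because $h$ is a coordinate on $\ell$, and at a tangency it holds by $\sigma$-invariance.
Now the sections $g\,\varphi(h)$ are exactly the local solutions of \eqref{E:pif}. So at each point
of $\ell$, the section $P_\xi$ extends uniquely to a germ of solution of \eqref{E:pif}, and by
uniqueness these germs glue. Choose coordinates with $\ell=\{x_2=\dots=x_n=0\}$, and expand the
glued section in powers of $x_2,\dots,x_n$. The coefficient of $x^I$ is a global section of
$\Ol_\ell(d+2-|I|)$, so the glued section is a homogeneous polynomial of degree $d+2$. It solves
\eqref{E:pif}, so it is zero. Hence $P_\xi=0$.
\end{proof}

\subsection{Algebraic subvarieties of the leaves}
Recall that the degree of a foliation $\A$ on $\Pj^n$ satisfies $\det T_\A=\Ol(\dim\A-\deg\A)$.

\begin{prop}\label{P:sub}
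If $n\ge3$, $d\le3$, and $\omega$ is saturated and exotic, then $d\ge2$ and $\F$ contains an
algebraically integrable foliation of codimension two and degree at most $d-2$.
\end{prop}
\begin{proof}
Let $\ev:M\to U\subset\Pj^n$ send $(p,q)$ to $[p]$, where $U$ is the image. Like $\pi$, it is smooth
with irreducible fibers. The fibers of both maps are tangent to the regular foliation $\ev^*\F$.
By (F1), we may assume that $U$ meets no invariant algebraic hypersurface.

The bundle $T_\F|_\ell$ has degree $n-1-d$ and is a subsheaf of the normal bundle
$\Ol_\ell(1)^{n-1}$. Hence
\[
T_\F|_\ell\simeq\bigoplus_{i=1}^{n-1}\Ol_\ell(1-b_i),\qquad b_1\ge\dots\ge b_{n-1}\ge0,
\quad\sum b_i=d .
\]
By the Euler sequence, every section of $T_\F|_\ell$ comes from some $\xi$ with $P_\xi=0$. So
$E_\gamma=d\,\ev(\ker d\pi_\gamma)$ is the fiber at $[p]$ of the sum of the non-negative summands.
Since $d\le3$, only $b_1$ can exceed $1$, and $\dim E_\gamma\ge n-2$. We may assume that this
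dimension is constant on $M$.

Fix a point of $M$. Among the irreducible closed subvarieties through it whose smooth locus is
tangent to $\ev^*\F$, let $Z$ have maximal dimension. Its smooth locus $Z^\circ$ lies in one leaf.
Let $\rho$ be $\pi$ or $\ev$. The constructible set $\rho^{-1}(\rho(Z^\circ))$ lies in the same leaf,
and it is irreducible because $\rho$ is open with irreducible fibers. By maximality its closure is
$Z$. As $\rho$ is open, $Z$ is a union of fibers of $\rho$. Consequently $Z=\ev^{-1}(Y)$ for an
irreducible closed $Y\subset U$ tangent to $\F$, and $E_\gamma\subset T_{\ev(\gamma)}Y$ for every
$\gamma\in Z$.

By the choice of $U$ we have $\dim Y\le n-2$. So $\dim Y=n-2$, $b_1\ge2$, and $E_\gamma=T_yY$ for
every smooth point $y$ of $Y$ and every $\gamma\in\ev^{-1}(y)$. The varieties $Y$ cover $U$, so such
points $y$ are Zariski dense. It follows that $E_\gamma$ depends only on $\ev(\gamma)$ and defines
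an integrable distribution on $U$. This is a foliation $\A\subset\F$ with the varieties $Y$ as
leaves. On a general line, $T_\A$ restricts to the subbundle $\bigoplus_{i\ge2}\Ol_\ell(1-b_i)$.
Therefore $\deg\A=d-b_1\le d-2$.
\end{proof}

\section{Foliations on \texorpdfstring{$\Pj^3$}{P3} tangent to semisimple vector fields}
\label{S:mult}

\subsection{Normalized weights}
For $w\in\Q^4$ put $v=v_w=\sum w_ix_i\p_i$ and $|w|=\sum w_i$. Let $V(w)$ be the space of
$1$-forms on $\C^4$ with quartic coefficients such that
\[
i_R\omega=i_v\omega=0,\qquad L_v\omega=|w|\,\omega .
\]
The choice of the eigenvalue $|w|$ is only a normalization: replacing $v$ by $v+cR$ adds $5c$ to the
eigenvalue and $4c$ to $|w|$. Two weight vectors are \emph{equivalent} if they differ by a
permutation and a non-zero factor.

Unless otherwise stated $v_w$ is admissible, that is, no three weights are equal. Members of $V(w)$
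are integrable, because the $3$-form $\omega\wedge d\omega$ is killed by $R$ and $v$. For a vector
field $X$ put
\[
\omega_X=i_Ri_vi_X\vol .
\]

\begin{lemma}\label{L:basis}
The space $V(w)$ is spanned by the forms $\omega_X$ with $X$ of the following types.
\begin{itemize}
\item[(I)] $x_jD$ with $D$ linear and diagonal, when $w_j=0$.
\item[(II)] $x_jx_k\p_i$ with $i\notin\{j,k\}$, when $w_i=w_j+w_k$. Here $j=k$ is allowed.
\item[(III)] $x_k^{-1}C(x_i,x_j)\p_l$ with $C$ cubic and $i,j,k,l$ distinct, when $w_i=w_j$ and
$3w_i=w_k+w_l$. Either order of $k,l$ suffices.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\omega=\sum x^m\alpha_m$, where $x^m$ is a quintic monomial and $\alpha_m$ is a constant
combination of the $dx_i/x_i$ with $m_i>0$. The conditions are that $w\cdot m=|w|$ whenever
$\alpha_m\ne0$, and $\alpha_m(R)=\alpha_m(v)=0$. If $x^m$ involves four variables, it is
$x_0x_1x_2x_3x_j$ with $w_j=0$, and $\alpha_m$ varies in a plane. If it involves three, it is
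$x_0x_1x_2x_3x_jx_k/x_i$ with $w_i=w_j+w_k$, and $\alpha_m$ varies in a line. Otherwise
$\alpha_m\neq0$ forces $x^m\alpha_m=C\,(x_idx_j-x_jdx_i)$ with $w_i=w_j=|w|/5$. These are the three
types.
\end{proof}

From now on $X$ is a sum of fields of these types. Thus $[v,X]=0$ and $[R,X]=X$.

\begin{lemma}\label{L:crit}
Let $\omega_X\in V(w)$ be non-zero.
\begin{enumerate}
\item A non-zero quintic $P$ is an integrating factor if and only if $v(P)=|w|P$ and
$X(P)=P\dv X$.
\item If the general orbit of $X$ is algebraic, then $\omega_X$ has a first integral. This happens
when $X$ has only terms of type \textup{(II)} and kills two independent linear forms.
\item If $\omega_X$ is saturated and exotic, then the conditions in
\textup{(I)}--\textup{(III)} that $w$ satisfies determine $w$ up to a factor.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Contracting \eqref{E:pif} with $v$ gives $v(P)=|w|P$. Under this condition $i_X\vol/P$ is
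invariant under $R$ and $v$, so $d(\omega_X/P)=\dv(X/P)\,i_Ri_v\vol$.

(2) Moving a general orbit by the algebraic torus generated by $R$ and $v$ gives an invariant
hypersurface, so (F1) applies. In the special case, choose linear coordinates with
$X(x_0)=X(x_1)=0$. As $\dv X=0$, we have $X=(\p_3H)\p_2-(\p_2H)\p_3$ for a polynomial $H$, and $X$
kills $x_0,x_1,H$.

(3) If $w'$ satisfies the same conditions, then $L_{v_{w'}}\omega_X=|w'|\,\omega_X$. Apply
Lemma~\ref{L:aut}.
\end{proof}

\subsection{The thirteen weight vectors}
We now call the coordinates $x,y,z,u$, in this order.

\begin{table}[ht]
\small
\begin{tabular}{rlllll}
\hline
 & $w$ & Name in \cite{CLP} & $Y_1$ & $Y_2$ & Images of $xyzu^2$\\
\hline
1 & $(1,2,3,0)$ & $(1,2,3;6)$ & $xy\p_z$ & $x^2\p_y$ & $x^2y^2u,\ x^4y,\ x^6/u$\\
2 & $(1,2,4,0)$ & $(1,2,4;7)$ & $y^2\p_z$ & $x^2\p_y$ & $xy^3u,\ x^3y^2,\ x^5y/u$\\
3 & $(1,2,-1,0)$ & $(1,2,3;7)$ & $xz\p_u$ & $x^2\p_y$ & $x^2yz^2,\ x^4z^2/u$\\
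4 & $(1,2,-2,0)$ & $(2,3,4;11)$ & $yz\p_u$ & $x^2\p_y$ & $xy^2z^2,\ x^3yz^2/u$\\
5 & $(1,2,0,0)$ & $(0,1,2;3)$ & $z^2\p_u$ & $x^2\p_y$ & $xyz^3,\ x^3z^3/u$\\
6 & $(1,1,0,0)$ & $(0,1,1;2)$ & $z^2\p_u$ & $xz\p_y$ & $xyz^3,\ x^2z^4/u$\\
7 & $(1,-1,0,0)$ & $(1,1,2;5)$ & $z^2\p_u$ & $xy\p_z$ & $xyz^3,\ x^2y^2z^2/u$\\
\hline
 & & & \multicolumn{3}{l}{$X$}\\
\hline
8 & $(1,2,-2,-1)$ & $(1,3,4;10)$ & \multicolumn{3}{l}{$yu\p_x+x^2\p_y+u^2\p_z$}\\
9 & $(1,2,4,-1)$ & $(2,3,5;11)$ & \multicolumn{3}{l}{$yu\p_x+x^2\p_y+y^2\p_z$}\\
10 & $(1,2,3,-2)$ & $(3,4,5;14)$ & \multicolumn{3}{l}{$zu\p_x+x^2\p_y+xy\p_z$}\\
11 & $(1,2,4,-3)$ & $(4,5,7;19)$ & \multicolumn{3}{l}{$zu\p_x+x^2\p_y+y^2\p_z$}\\
12 & $(2,3,4,-1)$ & $(3,4,5;13)$ & \multicolumn{3}{l}{$yu\p_x+zu\p_y+x^2\p_z$}\\
13 & $(-2,2,4,-1)$ & $(1,4,6;13)$ & \multicolumn{3}{l}{$u^2\p_x+xz\p_y+y^2\p_z$}\\
\hline
\end{tabular}
\medskip
\caption{Thirteen pairwise inequivalent weight vectors. The data on the right are used in
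Proposition~\ref{P:exist}.}\label{Tab}
\end{table}

\begin{prop}\label{P:list}
If $V(w)$ contains a saturated exotic form $\omega_X$, then $w$ is equivalent to a vector of
Table~\ref{Tab}.
\end{prop}
\begin{proof}
The numbers (1), (2), (3) refer to Lemma~\ref{L:crit}. Call $w_i$ a \emph{sum} if $w_i=w_j+w_k$ for
some $j,k\ne i$.

\smallskip\noindent\emph{Two zero weights.}
Let $w=(a,b,0,0)$. By (3), some condition relates $a$ and $b$. The possibilities are $a=\pm b$,
$a=2b$, and $b=2a$. These are rows 5--7.

\smallskip\noindent\emph{One zero weight, the others distinct.}
By (3), the non-zero weights satisfy two independent relations of the shapes $a=2b$, $a=b+c$,
$a+b=0$. Two relations of the second shape are incompatible, and so are two of the third. A
compatible pair with one of each reads $a=b+c$, $a+b=0$, and gives $c=2a$. So one weight is always
twice another, and we may take $w=(1,2,c,0)$. The other relation gives
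$c\in\{3,4,\frac12,-1,-2\}$. These are rows 1--4.

\smallskip\noindent\emph{One zero weight and a repeated weight.}
Let $w=(1,1,c,0)$. By (3), $c\in\{2,3,-1,\frac12\}$. After a linear change of $x,y$, a general member
of $V(w)$ is given by $X=uA+Y$, where $A=ax\p_x+by\p_y$ and $Y$ is as below. Here
$\alpha,\beta\in\C$, and $C$ and $L$ are homogeneous in $x,y$ of degrees $c$ and $1$.
\[
\begin{array}{lll}
c=2,3: & Y=u^{2-c}A(C)\,\p_z, & P=xyu^{3-c}(u^{c-1}z-C),\\
c=-1: & Y=zA(L)\,\p_u, & P=xyz(u^2-2zL),\\
c=\frac12: & Y=z^2(a\alpha\p_x+b\beta\p_y), & P=z(ux+\alpha z^2)(uy+\beta z^2).
\end{array}
\]
In each line $X(P)=(a+b)uP=P\dv X$. By (1) and Lemma~\ref{L:closed}, every member of $V(w)$ has an
integrating factor. So this case does not occur.

\smallskip\noindent\emph{All weights of the same sign.}
Take them positive. A term of type (II) in $X(x_i)$ involves only variables of smaller weight. If
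type (III) occurs, write $w=(1,1,b,c)$ with $b\le\frac32\le c$. The term is $z^{-1}C(x,y)\p_u$, and
$X(z)=0$ because $b$ is not a sum. Integrating in order of increasing weight, we find that the orbits
of $X$ are polynomial in time. This contradicts (2).

\smallskip\noindent\emph{Non-zero weights of both signs, one repeated.}
Let $w=(1,1,b,c)$ with $b<0$. If $b+c=3$, then $c>3$ and no weight is a sum, contrary to (3). So only
type (II) occurs. If $c<0$, then $X(x)=X(y)=0$. If $c>0$, then $X(z)=0$, and $X(x),X(y)$ are
multiples of a single monomial, $zu$ or $u^2$. Both cases contradict (2).

\smallskip\noindent\emph{Distinct non-zero weights of both signs.}
Only type (II) occurs, so by (2) at least three weights are sums.

Suppose first that three weights have the same sign, say $w=(a,b,c,-e)$ with $0<a<b<c$ and $e>0$.
Since $-e$ is not a sum,
\[
a\in\{b-e,\,c-e\},\qquad b\in\{2a,\,c-e\},\qquad c\in\{2a,\,a+b,\,2b\}.
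\]
If $b=2a$, then $c\in\{3a,4a\}$ and $e\in\{a,c-a\}$. This gives rows 9--11 and $(1,2,3,-1)$. If
$b\ne2a$, then $b=c-e$ and $a=b-e$. So $a+c=2b$, which forces $c=2a$. This is row 12.

Suppose next that there are two weights of each sign. We may assume that both positive weights $a<b$
are sums. Then $b=2a$ and $-a$ is a weight, so we may take $w=(1,2,-1,-e)$. One of the negative
weights is a sum, so $e\in\{2,\frac12,3\}$. This gives rows 8 and 13 and $(1,2,-1,-3)$.

For the two extra vectors $(1,2,3,-1)$ and $(1,2,-1,-3)$, the field $X$ is respectively
\[
y(\alpha u\p_x+\beta x\p_z)+(\gamma x^2+\delta zu)\p_y
\quad\text{and}\quad
y(\alpha u\p_z+\beta z\p_x)+\gamma x^2\p_y .
\]
Along the orbits of $X/y$, the functions $u$, $x$, $z$, and $y^2$ are polynomial in time. So (2)
excludes both.
\end{proof}

\subsection{Existence of exotic forms}

\begin{prop}\label{P:exist}
For each $w$ in Table~\ref{Tab}, the very general member of $V(w)$ is exotic and saturated.
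\end{prop}
\begin{proof}
We first show that it is exotic. By Lemma~\ref{L:closed}, it suffices to find one member without
first integral and one without integrating factor.

\smallskip\noindent\emph{Rows 1--7.}
The operator $Y_i/u$ shifts exponents of monomials by a vector $\delta_i$, and $\delta_1,\delta_2$
form a basis of the subspace of $\Q^4$ orthogonal to $(1,1,1,1)$ and $w$. Choose a real diagonal
field $D$ with $D(u)=0$ whose eigenvalues on the Laurent monomials with exponents $\delta_1,\delta_2$
are $1,\sqrt2$. No non-constant Laurent monomial is killed by $R$, $v$, and $D$. So these fields
generate a Zariski dense subgroup of $(\C^*)^4$, and $\omega_{uD}$ has no first integral.

Now let $X=uD-Y_1-Y_2$. An integrating factor $P$ of $\omega_X$ has weight $|w|$ and satisfies
\begin{equation}\label{E:rec}
(D-\tr D)P=(Y_1P+Y_2P)/u .
\end{equation}
Each monomial of $P$ has exponent $(1,1,1,2)+a\delta_1+b\delta_2$ with $a,b\in\Q$. The operator
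$D-\tr D$ multiplies it by its \emph{height} $a+b\sqrt2$, and each $Y_i/u$ raises heights. So the
lowest monomial of $P$ has height zero. It is $xyzu^2$, and we scale its coefficient to $1$. By
induction on the height, \eqref{E:rec} shows that all coefficients of $P$ are non-negative. Nothing
cancels on the right of \eqref{E:rec}, so any non-zero image of a monomial of $P$ under $Y_i/u$
occurs in $P$. But applying $Y_1/u$ to $xyzu^2$, and then $Y_2/u$ once or twice, produces a pole, as
Table~\ref{Tab} shows. So $P$ does not exist.

\smallskip\noindent\emph{Rows 8 and 9.}
The field $X$ of the table kills $u$ and $f=3uy^2-2x^3$. Suppose that $\Phi$ is a first integral of
$\omega_X$. Contracting with $R$ and $v$ shows that $du\wedge df\wedge d\Phi\ne0$, so the general orbit
of $X$ is algebraic. By homogeneity we may take $u=1$. The orbit lies over an elliptic curve
$3y^2=2x^3+c$, with $dz=dx/y$ in row 8 and
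\[
dz=y\,dx=\tfrac25\,d(xy)+\tfrac c5\,dx/y
\]
in row 9. This is impossible, since the holomorphic differential $dx/y$ has no algebraic primitive.

If $P$ were an integrating factor, then $P^6u^{3|w|-15}f^{-|w|-5}$ would be killed by $R$, $v$, and
$X$, and so would be constant. But $f$ is irreducible, and $|w|+5\in\{5,11\}$ is not divisible by $6$.

\smallskip\noindent\emph{Rows 10--13.}
Work in the chart $u=1$ with coordinates $(x_1,x_2,x_3)=(x,y,z)$, and let $-\mu$ be the weight of $u$.
The foliation is spanned by
\[
E=v+\mu R=\sum e_ix_i\p_i\qquad\text{and}\qquad X=\sum\frac{m_i}{xyz}\,x_i\p_i .
\]
With $\kappa=e_1+e_2+e_3+\mu$, the data are as follows.
\[
\begin{array}{cccclr}
\text{row} & (e_1,e_2,e_3) & \mu & \kappa & m_1,\ m_2,\ m_3 & \kappa^2-4e_1e_2e_3\\ \hline
10 & (3,4,5) & 2 & 14 & yz^2,\ x^3z,\ x^2y^2 & -44\\
11 & (4,5,7) & 3 & 19 & yz^2,\ x^3z,\ xy^3 & -199\\
12 & (3,4,5) & 1 & 13 & y^2z,\ xz^2,\ x^3y & -71\\
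13 & (-1,3,5) & 1 & 8 & yz,\ x^2z^2,\ xy^3 & 124
\end{array}
\]
The matrix $K$ whose rows are the exponents of the $m_i/xyz$ has diagonal entries $-1$ and determinant
$\mu\ne0$. So $X=E$ at some point of $(\C^*)^3$. In logarithmic coordinates, the linear part of $X-E$
at this point is $\operatorname{diag}(e_i)K$, and $E$ is an eigenvector with eigenvalue $\mu$. The two
eigenvalues of the foliation on a transversal to $E$ are therefore the roots of
$\lambda^2+\kappa\lambda+e_1e_2e_3$. They are not rational, while their sum is rational and non-zero.
So their ratio is not rational, and by (F2) there is no first integral.

By Lemma~\ref{L:crit}, an integrating factor $P$ satisfies $E(P)=\kappa P$ and $X(P)=0$. The only
monomials of degree at most five and $E$-weight $\kappa$ are $m_1,m_2,m_3$, so $P=\sum p_im_i$. Let
$n_{ij}$ be the exponent of $x_j$ in $m_i$, which is zero for $i=j$ and positive otherwise. Then
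\[
0=xyz\,X(P)=\sum_{i<j}(n_{ij}p_i+n_{ji}p_j)\,m_im_j .
\]
Each $p_i$ is thus a negative multiple of each of the other two, so $P=0$.

\smallskip\noindent\emph{Saturation.}
Let $\omega\in V(w)$ be exotic, and suppose $\omega=h\omega'$ with $\omega'$ saturated of degree at most
two. By Proposition~\ref{P:sub}, $\omega'$ has degree two and its foliation contains a foliation by
curves of degree zero. So $\omega'$ is killed by a constant field $\xi\ne0$. The form $i_Ri_vi_\xi\vol$
is non-zero because $v$ is admissible. It is a polynomial multiple of $\omega'$, yet its coefficients
are quadratic and those of $\omega'$ are cubic. This is a contradiction.
\end{proof}

\subsection{Limits}
In the next lemma, $w'$ is any non-zero weight vector.

\begin{lemma}\label{L:limit}
Let $\omega\neq0$ lie in the closure of $\mathrm{GL}_4\cdot V(w')$. Then $\aut(\omega)\ne\C R$. If
moreover $\omega\in V(w)$ is saturated and has no integrating factor, then $w$ is equivalent to $w'$.
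\end{lemma}
\begin{proof}
Write $\omega=\lim\omega_k$ with $L_{\xi_k}\omega_k=(\tr\xi_k)\,\omega_k$, where $\xi_k$ has norm one
and is conjugate to a multiple of $v_{w'}$. A limit $\xi\ne0$ of the $\xi_k$ satisfies
$L_\xi\omega=(\tr\xi)\,\omega$, so $\xi\notin\C R$. Its eigenvalues are the entries of a multiple of
$w'$. Under the further hypotheses, $\xi\in\C v_w$ by Lemma~\ref{L:aut}.
\end{proof}

\section{Foliations on \texorpdfstring{$\Pj^3$}{P3} tangent to nilpotent vector fields}\label{S:add}

We only need to treat a single Jordan block, $N=x_0\p_1+x_1\p_2+x_2\p_3$.

\begin{prop}\label{P:nil}
A saturated form $\omega$ of degree three on $\C^4$ with $i_N\omega=0$ lies in the closure of
$\mathrm{GL}_4\cdot V(1,2,-1,0)$.
\end{prop}
\begin{proof}
The field $N$ has a single zero on $\Pj^3$, so the Koszul complex
$0\to\Omega^3\to\Omega^2\to\Omega^1\to\Ol$ of $i_N$ is exact. Since $H^1(\Pj^3,\Omega^3(5))=0$, we have
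$\omega=i_N\eta$ with $\eta\in H^0(\Pj^3,\Omega^2(5))$. As $5\eta=i_Rd\eta$, it follows that
$\omega=i_Ri_Ni_X\vol$ for a quadratic field $X$.

We claim that $X$ can be chosen to commute with $N$. The operator $L_N$ is nilpotent, so
$L_N\omega=0$. Hence $[N,X]=lN+l'R$ for linear forms $l,l'$. The image of $N$ on linear forms is
spanned by $x_0,x_1,x_2$. Adding to $X$ linear multiples of $N$ and $R$, we may therefore assume
\[
[N,X]=x_3(aN+bR),\qquad a,b\in\C .
\]
Taking divergences gives $N(\dv X)=ax_2+5bx_3$, so $b=0$. The quadrics $q_i=X(x_i)$ then satisfy
$Nq_0=0$ and $q_{i-1}=Nq_i-ax_{i-1}x_3$. Therefore
\[
N^4q_3=a\bigl(N^3(x_2x_3)+N^2(x_1x_3)+N(x_0x_3)\bigr)=a(7x_0x_2+4x_1^2).
\]
Since $N$ lowers the sum of the indices of a monomial by one, the right side must be a multiple of
$N^4(x_3^2)=8x_0x_2+6x_1^2$. So $a=0$, which proves the claim.

Let $w=(1,2,-1,0)$, $v_\varepsilon=N+\varepsilon v_w$, and
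$\chi_\varepsilon(T)=\prod(T-\varepsilon w_i)$. For the action of $v_\varepsilon$ on linear forms,
$x_3$ is a cyclic vector. So $X\mapsto X(x_3)$ identifies, continuously in $\varepsilon$, the quadratic
fields commuting with $v_\varepsilon$ with the kernel of $\chi_\varepsilon(v_\varepsilon)$ on the
ten-dimensional space of quadrics.

For $\varepsilon\ne0$, the field $v_\varepsilon$ is conjugate to $\varepsilon v_w$. The kernel then has
dimension $7$, because only three quadratic monomials have weight outside $\{-1,0,1,2\}$. For
$\varepsilon=0$ it has dimension at most $7$, because $N^4x_3^2$, $N^5x_3^2$, $N^6x_3^2$ are
independent. So the kernels form a vector bundle, and $X$ is a limit of fields $X_\varepsilon$
commuting with $v_\varepsilon$. The forms $i_Ri_{v_\varepsilon}i_{X_\varepsilon}\vol$ lie in
$\mathrm{GL}_4\cdot V(w)$ and tend to $\omega$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

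\subsection{Proof of Theorem~\ref{A}}
Give the coordinates of $\C^3$ the weights $1,1,2$. Let $W$ be the space of polynomial $1$-forms of
weight five that are killed by the weighted radial field. The next lemma follows
\cite[Theorem~6.2]{LPT13}.

\begin{lemma}\label{L:degone}
Suppose that $[\omega]\in\Fol$ contains a foliation $\A$ of codimension two. If $\deg\A=0$, then
$\omega$ is a linear pull-back from $\C^3$. If $\deg\A=1$, then one of the following holds.
\begin{enumerate}
\item $\omega$ is the pull-back of a member of $W$ by a map $\varphi=(L_1,L_2,Q)$, with $L_1,L_2$ linear
and $Q$ quadratic.
\item $\omega$ is the pull-back, by a linear projection, of a form on $\C^4$ killed by an admissible
traceless field $v$ of rank at least three.
\end{enumerate}
\end{lemma}
\begin{proof}
The foliation $\A$ is defined by a $2$-form $\eta$ on $\C^{n+1}$ without divisorial zeros, with
$i_R\eta=0$ and coefficients of degree $1+\deg\A$. Near a general point $\eta=g\,dh_1\wedge dh_2$, so
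all values of $\Theta=d\eta$ are decomposable. Since $i_R\Theta=(3+\deg\A)\eta$, the form $\Theta$ has
no divisorial zeros, and a field that kills $\Theta$ kills $\omega$. Recall that $\omega$ is invariant
under any constant field that kills it. If $\deg\A=0$, then $\Theta=dx_0\wedge dx_1\wedge dx_2$ in
suitable coordinates, and we are done.

If $\deg\A=1$, the values of $\Theta$ form a vector space of decomposable $3$-forms. The corresponding
three-dimensional spaces of linear forms meet pairwise in dimension at least two. So they lie in a
common four-dimensional space or contain a common plane. In the first case, $d\Theta=0$ shows that
$\Theta=i_v\vol$ for a traceless admissible field $v$ in four variables. This gives (2), unless $v$
kills two independent linear forms, which puts us in the second case.

In the second case, $d\Theta=0$ gives $\Theta=dL_1\wedge dL_2\wedge dQ$. So $\varphi$ is a submersion
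outside a set of codimension two. Its general fiber is a smooth affine quadric. It is not a pair of
parallel hyperplanes, for then $\Theta$ would vanish on a hypersurface. So it is irreducible. Write
$\omega=a\,dL_1+b\,dL_2+c\,dQ$. By integrability, $(a:b:c)$ is constant on the general fiber. Thus
$\omega$ is proportional to $\varphi^*\omega_0$ for a polynomial form $\omega_0$ without divisorial
zeros. The form $\varphi^*\omega_0$ has none either, so it is a constant multiple of $\omega$. It
follows that $\omega_0\in W$.
\end{proof}

Now let $\omega$ define $\F\in\Fol$. If it has an integrating factor $P$, then $\omega/P$ gives
property (1) of Theorem~\ref{A}. If it has a first integral, we have (4). Otherwise
Proposition~\ref{P:sub} provides an algebraically integrable $\A\subset\F$ of codimension two. If
$\deg\A=1$ we have (2), and if $\deg\A=0$ we have (3) by Lemma~\ref{L:degone}. \qed

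\subsection{Proof of Theorem~\ref{B}}
For $w$ in Table~\ref{Tab} other than row 7, let $\TM(w)\subset\Fol$ be generated by the pull-backs
of $V(w)$ under linear maps $\C^{n+1}\to\C^4$. In row 7, the monomial description in
Lemma~\ref{L:basis} shows that $V(w)=(z,u,xy)^*W$. There we let $\TM(w)$ be generated by the
pull-backs of $W$ under all maps $(L_1,L_2,Q)$. For $n=3$ the two definitions agree, since a general
$Q$ is a quadratic form in $L_1,L_2$ plus a product of two linear forms.

\begin{thm}\label{T:precise}
For $n\ge3$, the irreducible components of $\Fol$ whose very general member has no rational first
integral are the following $18$ distinct sets:
\begin{enumerate}
\item $\LPB$;
\item $\Log(1,1,3)$, $\Log(1,2,2)$, $\Log(1,1,1,2)$, and $\Log(1,1,1,1,1)$;
\item the thirteen sets $\TM(w)$ with $w$ in Table~\ref{Tab}.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: every foliation without first integral lies in one of these sets.}
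If $\omega$ has an integrating factor, use Lemma~\ref{L:log}. Partitions with two parts do not occur,
since all members of $\Log(d_1,d_2)$ have first integrals by Lemma~\ref{L:closed}.

If $\omega$ is exotic, Proposition~\ref{P:sub} and Lemma~\ref{L:degone} leave only case (2) of that
lemma, and we may work on $\C^4$. By Lemma~\ref{L:aut}, the stabilizer of $[\omega]$ in
$\mathrm{PGL}_4$ is an algebraic group whose Lie algebra is spanned by $v$. If its identity component
is $(\C,+)$, then $v$ is nilpotent of rank three and Proposition~\ref{P:nil} applies. If it is $\C^*$,
we can make $v$ diagonal with integer weights by conjugating, rescaling, and adding a multiple of $R$.
After a further shift $\omega\in V(w)$, and Proposition~\ref{P:list} applies.

\smallskip\noindent\emph{Step 2: each set contains a foliation without first integral.}
For $\TM(w)$ this is Proposition~\ref{P:exist}. For the logarithmic sets, take general $f_i$ and
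distinct non-zero $\lambda_i$ with $\lambda_1/\lambda_2\notin\Q$. On a general plane, the zeros of the
form on the curve $\prod f_i=0$ are isolated zeros, so the form is saturated. It has no first integral,
by (F2) at a point of $f_1=f_2=0$. The same construction on $\Pj^2$ settles $\LPB$.

\smallskip\noindent\emph{Step 3: none of the sets contains another.}
An inclusion on $\Pj^n$ implies the same inclusion on $\Pj^3$: pull back by a linear projection and
restrict again. So let $n=3$. Forms in $x_0,x_1,x_2$ belong to $V(1,1,1,2)$, so Lemma~\ref{L:limit}
applies to $\LPB$ as well as to the $\TM(w')$.

By Lemmas~\ref{L:log} and~\ref{L:limit}, an exotic member of $V(w)$ lies in none of the sets other than
$\TM(w)$.

Lemma~\ref{L:basis} gives $\dim V(w)\le12$ for every row, and the conjugacy class of $v_w$ has dimension
at most $12$. So $\dim\TM(w)\le23$, while $\dim\LPB=23+3$. On $\Pj^2$, the four logarithmic families have
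dimension at most $14$, while all foliations of degree three form a family of dimension $23$. So $\LPB$
lies in none of the other sets.

Finally let $\omega\in\Log(d_1,\dots,d_k)$ be as in Step 2. Up to scalars, its only integrating factor is
$\prod f_i$. So $\aut(\omega)$ preserves each surface $f_i=0$. No non-zero vector field on $\Pj^3$
preserves a smooth cubic, two general quadrics, a smooth quadric and three general planes, or five
general planes. By Lemma~\ref{L:limit}, $\omega$ lies neither in $\LPB$ nor in any $\TM(w)$. Suppose that
$[\omega]$ is a limit of forms $\prod g_j\sum\mu_j\,dg_j/g_j$ of type $(d_j')$. We may assume that the
$[g_j]$ and $[\mu]$ converge, and we use the same letters for the limits. Then $\prod g_j$ is an
integrating factor of $\omega$, so it is proportional to $\prod f_i$ and is squarefree. Hence
$\sum\mu_j\,dg_j/g_j$ is non-zero, and it is proportional to $\sum\lambda_i\,df_i/f_i$. The $\lambda_i$
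are distinct, so each $g_j$ is a single $f_i$ and the two partitions agree.

\smallskip
The $18$ sets are closed and irreducible. If a component contains a foliation without first integral,
such foliations are dense in it by Lemma~\ref{L:closed}, so by Step 1 it is one of the sets. By Step 2,
each of the sets lies in such a component. By Step 3, it equals that component.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
We need six more components. The sets $\Log(1,4)$ and $\Log(2,3)$ are two distinct irreducible components
of $\Fol$ for $n\ge3$ \cite{GL,CPV}, and their members have first integrals. The other four come from the
following polynomials in $t,x,y,z,u$.
\[
\begin{array}{clll}
(p,q) & f & g-zt^{q-1} & C\\ \hline
(2,5) & x^2+2yt & x^5+5x^3yt+\frac{15}2xy^2t^2+u^2t^3 & xu^2-\frac52y^3\\[2pt]
(3,4) & x^3+3xut+3yt^2 & x^4+4x^2ut+(4xy+2u^2)t^2 & x^2z-4xyu+\frac43u^3\\[2pt]
(3,7) & x^3+3yt^2 & x^7+7x^4yt^2+14xy^2t^4 & x^2z-\frac{14}3y^3\\[2pt]
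(3,5) & x^3+3yt^2 & x^5+5x^2yt^2 & x^2z-5xy^2
\end{array}
\]
Put $k=p+q-4$. The binomial series gives $g/f^{q/p}=1+t^kC/x^{k+3}+O(t^{k+1})$. So
$\omega_{p,q}=t^{1-k}(f\,dg-\frac qp\,g\,df)$ is a form of degree three, and
\begin{equation}\label{E:inf}
\omega_{p,q}\equiv kxC\,dt+t\bigl(x\,dC-(k+3)C\,dx\bigr)\pmod{t\,dt,\ t^2}.
\end{equation}
On the chart $t=1$, the functions $x,u,f,g$ are global coordinates. Let $\Sigma_{p,q}$ be an irreducible
component of $\Fol$ containing all saturated linear pull-backs of $\omega_{p,q}$.

The restriction of $\omega_{p,q}$ to $u=0$ is saturated and lies in $V(1,2,p+1,q+1)$, in the coordinates
$t,x,y,z$. It has no integrating factor. Indeed, in the coordinates $x,f,g$, contracting \eqref{E:pif}
with $\p_x$ and with $pf\p_f+qg\p_g$ shows that one would be a constant multiple of $fg$, which has degree
$p+q>5$. By Lemmas~\ref{L:log} and~\ref{L:limit}, and restriction to $\Pj^3$ as in Step 3, $\Sigma_{p,q}$
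is none of the $20$ components found so far. In particular, all its members have first integrals.

It remains to distinguish the four $\Sigma_{p,q}$. Let $\Sigma'_{p,q}$ be the closure of the set of plane
sections of members of $\Sigma_{p,q}$. It is an irreducible variety of forms on $\C^3$, and all of them
have first integrals by Lemma~\ref{L:closed}. A non-degenerate singular point persists under deformation.
Within $\Sigma'_{p,q}$ its eigenvalue ratio is rational by (F2), hence locally constant. We consider
ratios up to inversion.

In the chart $t=1$, a general plane section of $\omega_{p,q}$ has singular points of ratio $p/q$ on
$f=g=0$. Its other singular points there are tangencies with leaves, which are non-degenerate by Sard's
theorem and have ratio $-1$. If $(p,q)\ne(3,5)$, then $xC$ is squarefree. So \eqref{E:inf} shows that the
singular points on $t=0$ are non-degenerate as well, with ratios $-1/k$ and $(k+3)/k\in\{2,\frac32\}$.

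Thus for $(p,q)\ne(3,5)$, the members of $\Sigma'_{p,q}$ with only non-degenerate singular points form a
non-empty Zariski open subset. It is connected and dense, and the set of ratios is constant on it. So a
positive ratio at a non-degenerate singular point of any member of $\Sigma'_{p,q}$ belongs to
$\{p/q,\frac12,\frac23\}$. On the other hand, the ratio $p/q$ occurs in $\Sigma'_{p,q}$ for each of the
four pairs. Hence the four components are distinct. \qed

\begin{thebibliography}{99}

\bibitem{CG} G.~Calsamiglia and Y.~Genzmer, \emph{Classification and moduli spaces of dicritical
singularities}, arXiv:1406.6498.

\bibitem{CCGL} O.~Calvo-Andrade, D.~Cerveau, L.~Giraldo, and A.~Lins Neto, \emph{Irreducible components of
the space of foliations associated to the affine Lie algebra}, Ergodic Theory Dynam. Systems \textbf{24}
(2004).

\bibitem{Ca} F.~Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien
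compact}, Invent. Math. \textbf{63} (1981).

\bibitem{CL96} D.~Cerveau and A.~Lins Neto, \emph{Irreducible components of the space of holomorphic
foliations of degree two in $\mathbb{CP}(n)$, $n\ge3$}, Ann. of Math. (2) \textbf{143} (1996), 577--612.

\bibitem{CL13} D.~Cerveau and A.~Lins Neto, \emph{A structural theorem for codimension-one foliations on
$\mathbb P^n$, $n\ge3$, with an application to degree-three foliations}, Ann. Sc. Norm. Super. Pisa Cl.
Sci. (5) \textbf{12} (2013), 1--41.

\bibitem{CM} D.~Cerveau and J.-F.~Mattei, \emph{Formes int\'egrables holomorphes singuli\`eres},
Ast\'erisque \textbf{97} (1982).

\bibitem{CLP} R.~C.~da Costa, R.~Lizarbe, and J.~V.~Pereira, \emph{Codimension one foliations of degree
three on projective spaces}, Bull. Sci. Math. \textbf{174} (2022); arXiv:2102.10608.

\bibitem{CPV} F.~Cukierman, J.~V.~Pereira, and I.~Vainsencher, \emph{Stability of foliations induced by
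rational maps}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009).

\bibitem{GL} X.~G\'omez-Mont and A.~Lins Neto, \emph{Structural stability of singular holomorphic
foliations having a meromorphic first integral}, Topology \textbf{30} (1991).

\bibitem{J} J.-P.~Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math.
\textbf{708}, Springer, 1979.

\bibitem{LPT13} F.~Loray, J.~V.~Pereira, and F.~Touzet, \emph{Foliations with trivial canonical bundle on
Fano $3$-folds}, Math. Nachr. \textbf{286} (2013).

\bibitem{LPT20} F.~Loray, J.~V.~Pereira, and F.~Touzet, \emph{Deformation of rational curves along
foliations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020); arXiv:1712.08330.

\end{thebibliography}

\end{document}
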